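\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\Sg}{\mathfrak{S}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Rationality of moduli of odd spin curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For which genera is the moduli space $\sS_g^-$ of odd spin curves rational? Farkas and Verra showed that it is unirational for $g\le 8$ and uniruled for $g\le 11$. We prove that it is rational for $4\le g\le 8$, which settles the question in the whole range of their unirationality theorem. We also prove that $\sS_{10}^-$ is birational to the quotient of $\PP^{27}$ by a linear action of the symmetric group on nine letters. In particular $\sS_{10}^-$ is stably rational, hence unirational.
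\end{abstract}

\maketitle

\section{Introduction}

Odd theta characteristics generalize the bitangents of a plane quartic, and they link the projective geometry of canonical curves with theta functions and with strata of abelian differentials. An \emph{odd spin curve} of genus $g$ is a smooth projective curve $C$ of genus $g$, together with a line bundle $\eta$ such that $h^0(\eta)$ is odd and an isomorphism $\eta^{\otimes 2}\cong K_C$. Odd spin curves have an irreducible moduli space $\sS_g^-$ of dimension $3g-3$, which covers $\sM_g$ with degree $2^{g-1}(2^g-1)$, see \cite{Co}. A general point of $\sS_g^-$ can be seen as a canonical curve with a hyperplane tangent to it at $g-1$ points.

The basic questions on the birational geometry of $\sS_g^-$ concern its Kodaira dimension, its unirationality and its rationality. The first was answered by Farkas and Verra \cite{FV}: the space is of general type for $g\ge 12$ and uniruled for $g\le 11$. They also proved that it is unirational for $g\le 8$.

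Much less is known about rationality. It is classical for $g\le 2$, and it is due to Bardelli \cite{Ba} for $g=3$. For even spin curves, Takagi and Zucconi \cite{TZ} reached genus $4$. We are not aware of any genus $g\ge 5$ in which $\sS_g^-$ was known to be rational.

Here we prove that $\sS_g^-$ is rational for $g=5,6,7,8$, see Theorem \ref{thm:rational}. A simpler form of the argument covers $g=4$ (Proposition \ref{prop:four}), so that $\sS_g^-$ is rational for every $g\le 8$. In genus $10$ we find the explicit birational model
$$
\sS_{10}^-\ \sim\ \PP(\wedge^2 V)/\Sg_9 ,
$$
where $V$ is the standard $8$-dimensional representation of the symmetric group $\Sg_9$. It follows that $\sS_{10}^-\times\PP^7$ is rational, see Theorem \ref{thm:ten}. We do not decide whether $\sS_{10}^-$ itself is rational, and we do not treat the genera $9$ and $11$.

The idea is to rebuild the curve from its section by the tangent hyperplane. This section consists of $g-1$ double points, and it is encoded by a skew-symmetric matrix of residues. The behaviour of the Wahl map in low genus \cite{CM, CHM} implies that the matrix is general when $g\le 8$ or $g=10$. The next Taylor coefficients of the curve at the points of tangency satisfy a system of \emph{linear} equations, whose rank we estimate by specializing the matrix to a trivalent graph. A dimension count then shows that there are no other conditions.

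Sections made of double points were already used by Farkas and Verra \cite{FV}, who studied them inside the Mukai varieties. They are limits of self-associated sets of points, whose relation with canonical curves is discussed by Eisenbud and Popescu \cite{EP}. For reduced sections, R\'ios Ortiz \cite{RO1} has recently proved reconstruction theorems in genus $8$ and $10$. In particular, taking hyperplane sections gives a birational map from the projectivized Hodge bundle over $\sM_{10}$ to the moduli space of self-associated sets in $\PP^8$. We refer to the account in \cite{RO2}, where he deduces that $\sM_g$ is stably rational for $g\le 10$. Theorem \ref{thm:ten} is the counterpart of his reconstruction theorem for everywhere tangent hyperplanes. Our proofs use neither these results nor the Mukai models.

\vskip 2mm

\noindent{\bf Notation.} We work over $\CC$ and we set $r=g-1$. The symbol $\sim$ denotes birational equivalence, all quotients are rational quotients, and $\PP(E)$ is the space of lines in $E$. We identify $\wedge^2\CC^r$ with the space of skew-symmetric $r\times r$ matrices. We denote by $V\subset\CC^r$ the standard representation of $\Sg_r$, so that $W=\wedge^2V$ consists of the skew-symmetric matrices whose rows have sum zero.

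\section{Preliminaries}

We collect here the facts on canonical curves and on quotients that we shall need, and we define the frames used to write down equations.

\begin{lemma}\label{lem:known}
Let $4\le g\le 8$ or $g=10$, let $(C,\eta)$ be a general odd spin curve of genus $g$, and let $C\subset\PP^r$ be its canonical model.
\begin{itemize}
\item[(1)] The curve $C$ has no non-trivial automorphisms, $h^0(\eta)=1$, and a non-zero section of $\eta$ has $r$ distinct zeros.
\item[(2)] The curve $C$ is projectively normal and lies on exactly $\binom{r-1}{2}$ independent quadrics. If $g\ge 5$, these generate its ideal.
\item[(3)] The normal bundle satisfies $h^0(N_C(-1))=5r+1-\binom r2$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) is well known; see \cite{FV}, where the divisor on which two zeros collide is studied. (2) follows from the theorems of Noether and Petri \cite[Chapter III]{ACGH}.

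(3) For a non-hyperelliptic curve, $h^0(N_C(-1))$ equals $g$ plus the corank of the Wahl map $\wedge^2H^0(K_C)\to H^0(K_C^{\otimes 3})$, see \cite{Wa}. For a general curve this map is injective if $g\le 8$ by \cite{CM}. If $g=10$ it is surjective by \cite{CHM}, hence injective, as both spaces have dimension $45$. So $h^0(N_C(-1))=(r+1)+5r-\binom{r+1}2$.
\end{proof}

The next statement is the no-name lemma, see \cite{BK} and \cite[Section 4.3]{CGR}. By an equivariant affine bundle we mean a bundle of affine spaces on which the group acts by affine maps between the fibres.

\begin{lemma}\label{lem:noname}
Let a linear algebraic group $G$ act generically freely on an irreducible variety $B$, and let $E\to B$ be an equivariant vector bundle or affine bundle of rank $k$. Then $E/G\sim B/G\times\Aff^k$. If $E$ is a vector bundle, then also $\PP(E)/G\sim B/G\times\PP^{k-1}$.
\end{lemma}

\begin{proof}
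After shrinking $B$, the map $B\to B/G$ is a torsor. So $E$ descends to a bundle of the same kind on $B/G$, and such a bundle is trivial over the generic point.
\end{proof}

\begin{lemma}\label{lem:sym}
\begin{itemize}
\item[(1)] For $r\ge 3$, the group $\Sg_r$ acts faithfully on $\PP(\wedge^2\CC^r)$, and the quotient is rational.
\item[(2)] For $r\ge 4$, the group $\Sg_r$ acts faithfully on $\PP(W)$, and $\PP(W)/\Sg_r\times\PP^{r-2}$ is rational.
\end{itemize}
\end{lemma}

\begin{proof}
For $r\ge 3$ a non-trivial permutation moves some pair $\{i,j\}$, hence the line spanned by $e_i-e_j$. So $\Sg_r$ acts faithfully on $\PP(V)$. The quotient is the weighted projective space $\PP(2,3,\dots,r)$, which is rational. Since $\wedge^2\CC^r\cong W\oplus V$, an open subset of $\PP(\wedge^2\CC^r)$ is an equivariant vector bundle over $\PP(V)$, and (1) follows from Lemma \ref{lem:noname}.

For $r\ge 4$ a non-trivial permutation moves some triple $\{i,j,k\}$, hence the line of $W$ spanned by $e_i\wedge e_j+e_j\wedge e_k+e_k\wedge e_i$. We get (2) by applying Lemma \ref{lem:noname} to both projections of $\PP(W)\times\PP(V)$.
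\end{proof}

Let $(C,\eta)$ be as in Lemma \ref{lem:known} and let $p$ be a zero of a section $\sigma\neq 0$ of $\eta$. Since $h^0(\eta(-p))=1$, Riemann--Roch gives $h^0(\eta(p))=2$. Thus $\eta$ has a meromorphic section whose only pole is a simple pole at $p$. It is unique up to scaling and adding multiples of $\sigma$.

\begin{definition}\label{def:frame}
A \emph{frame} of $(C,\eta)$ is a sequence $(\sigma,s_1,\dots,s_r)$, where $\sigma$ is a non-zero section of $\eta$, its zeros are $p_1,\dots,p_r$ in some order, and $s_i\in H^0(\eta(p_i))$ has a pole at $p_i$.
\end{definition}

The differential $\sigma s_i$ is holomorphic, and it vanishes at $p_j$ if and only if $j\ne i$. Therefore $\sigma^2,\sigma s_1,\dots,\sigma s_r$ is a basis of $H^0(K_C)$, and a frame determines a canonical embedding
\begin{equation}\label{eq:embedding}
(z:x_1:\dots:x_r)=(\sigma:s_1:\dots:s_r)\colon\ C\longrightarrow\PP^r .
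\end{equation}
The hyperplane $z=0$ cuts out $2p_1+\dots+2p_r$, and the $p_i$ are its coordinate points.

The frames of $(C,\eta)$ are permuted simply transitively by the group $G\subset GL_{r+1}$ generated by the permutations of the $s_i$ and by the substitutions
$$
s_i\mapsto s_i+\mu_i\sigma,\qquad\qquad \sigma\mapsto\tau_0\sigma,\quad s_i\mapsto\tau_is_i .
$$
Thus $G=\CC^r\rtimes H$, where $H=(\CC^*)^{r+1}\rtimes\Sg_r$. We denote by $M=(\CC^*)^r\rtimes\Sg_r$ the subgroup of $H$ given by $\tau_0=1$.

Let $U\subset\sS_g^-$ be a dense open subset on which Lemma \ref{lem:known} holds. The only automorphisms of a spin curve in $U$ are $\pm1$, acting on $\eta$. So the isomorphism classes of framed spin curves form a torsor $\sT\to U$ under $G/\{\pm1\}$, and
\begin{equation}\label{eq:T}
\sT/G\sim\sS_g^-,\qquad \sT\text{ has pure dimension }3r+(2r+1)=5r+1 .
\end{equation}
We shall shrink $U$ when convenient.

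The last ingredient is a pair of graphs.

\begin{example}\label{ex:graphs}
Given a graph $\Gamma$ and a vertex $j$, let $\Gamma_j$ be the graph obtained by deleting $j$ and its neighbours. Call a triple of vertices \emph{independent} if it spans no edge.

The \emph{prism} consists of two triangles joined by three disjoint edges. It is trivalent, each $\Gamma_j$ has two vertices, and there are no independent triples.

The \emph{cube} is trivalent with eight vertices, and each $\Gamma_j$ is a tree, namely the star centred at the antipode of $j$. The vertices split into two classes of four, and a vertex is adjacent exactly to the vertices of the other class different from its antipode. Hence an independent triple lies in one class, and it is the set of neighbours of a vertex.
\end{example}

\section{Moduli of odd spin curves of low genus}

In this section we describe $\sT$ by linear algebra, and then we take the quotient by $G$. We begin by attaching numbers to a frame.

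\begin{remark}\label{rem:data}
Fix a framed spin curve and an index $l$. The differential $s_l^2$ has a double pole at $p_l$ and no other pole, so its residue vanishes. Hence there is a local coordinate $t$ at $p_l$ with $s_l^2=dt/t^2$. It is unique up to $t\mapsto t/(1+ct)$, and exactly one choice removes the term in $t^{-1}$ from the function $s_l/\sigma$. In this coordinate we write
\begin{equation}\label{eq:expansions}
s_l^2=\frac{dt}{t^2},\qquad \frac{s_l}{\sigma}=\frac{w_l}{t^2}\bigl(1+O(t^2)\bigr),\qquad
\frac{s_i}{s_l}=a_{il}\,t+\frac{\beta_{il}}{w_l}\,t^2+O(t^3)\quad(i\ne l),
\end{equation}
where $w_l\neq0$, and we set $a_{ll}=0$. These coefficients are regular functions on $\sT$. Since $a_{il}=\Res_{p_l}(s_is_l)$, the residue theorem shows that the matrix $a=(a_{il})$ is skew-symmetric.

The substitution $s_i\mapsto s_i+\mu_i\sigma$ changes $t$ by $O(t^3)$. So it fixes $a$ and $w$, and it acts on $\beta$ by
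\begin{equation}\label{eq:translation}
\beta_{il}\mapsto\beta_{il}+\mu_i .
\end{equation}
The torus of $H$ replaces $t$ with $t/\tau_l^2$, so it acts by
\begin{equation}\label{eq:torus}
a_{il}\mapsto\tau_i\tau_l\,a_{il},\qquad w_l\mapsto\tau_0^{-1}\tau_l^{-3}\,w_l,\qquad\beta_{il}\mapsto\tau_0^{-1}\tau_i\,\beta_{il}.
\end{equation}

For distinct $i,j,k$, the residue theorem applied to the differential $s_is_js_k/\sigma$ gives
\begin{equation}\label{eq:residue}
\sum_{l}w_l\,a_{il}a_{jl}a_{kl}+(a_{ji}\beta_{ki}+a_{ki}\beta_{ji})+(a_{ij}\beta_{kj}+a_{kj}\beta_{ij})+(a_{ik}\beta_{jk}+a_{jk}\beta_{ik})=0 .
\end{equation}
Here the sum collects the residues at the points $p_l$ with $l\notin\{i,j,k\}$, and the three brackets are the residues at $p_i$, $p_j$ and $p_k$.

For fixed $a$ these equations are linear in $(w,\beta)$. To write them compactly, consider the graded algebra $R=\CC[X_1,\dots,X_r]/(X_1^2,\dots,X_r^2)$ and its linear forms $A_l=\sum_ia_{il}X_i$ and $B_l=\sum_{i\ne l}\beta_{il}X_i$. For any $r$ and any $a\in\wedge^2\CC^r$ we define
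$$
\rho_a\colon\CC^r\oplus\CC^{r(r-1)}\longrightarrow R_3,\qquad \rho_a(w,\beta)=\sum_{l=1}^r\Bigl(\frac{w_l}{6}A_l^3+X_lA_lB_l\Bigr).
$$
The left-hand side of \eqref{eq:residue} is the coefficient of $X_iX_jX_k$ in $\rho_a(w,\beta)$. Since $\sum_lX_lA_l=0$, the kernel of $\rho_a$ always contains the $r$-dimensional space of \emph{trivial solutions} $w=0$, $\beta_{il}=\mu_i$.
\end{remark}

\begin{proposition}\label{prop:dominant}
Let $4\le g\le 8$ or $g=10$. A point of $\sT$ is determined by the embedded curve \eqref{eq:embedding} and the matrix $a$. The map $a\colon\sT\to\wedge^2\CC^r$ is dominant on every component of $\sT$.
\end{proposition}

\begin{proof}
By \eqref{eq:expansions}, the tangent line to $C$ at $p_l$ lies in $z=0$ and its direction is given by the $l$-th column of $a$. In particular this column is non-zero, and the scheme $Z_a=C\cap\{z=0\}$ depends only on $a$.

The embedded curve determines $\eta\cong\sO_C(p_1+\dots+p_r)$, and it determines the frame up to a common factor $\tau$. This factor multiplies $a$ by $\tau^2$, and $\tau=-1$ is an automorphism of the spin curve. This proves the first claim.

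It follows that the fibre of $\sT$ over $a$ injects into the Hilbert scheme of curves containing $Z_a$. The tangent space to the latter at $C$ is
$$
\Hom(\mathcal I_C,\mathcal I_{Z_a}/\mathcal I_C)=H^0(N_C(-1)).
$$
By Lemma \ref{lem:known}(3), all the fibres have dimension at most $5r+1-\binom r2$, and we conclude by \eqref{eq:T}.
\end{proof}

So it is enough to study $\rho_a$ for a general matrix $a$, and we are free to specialize to matrices which do not come from curves.

\begin{lemma}\label{lem:rank}
Let $a\in\wedge^2\CC^r$ be general.
\begin{itemize}
\item[(1)] If $r\le6$, the restriction of $\rho_a$ to the subspace $w=0$ is surjective.
\item[(2)] If $r=7$, the cokernel of $\rho_a$ has dimension at most $1$.
\item[(3)] If $r=8$, then $\rho_a$ is surjective and its kernel consists of the trivial solutions.
\item[(4)] If $r=9$, the kernel of $\rho_a$ has dimension at most $10$.
\end{itemize}
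\end{lemma}

\begin{proof}
By semicontinuity, one matrix suffices in each case. Let $\Gamma$ be the prism or the cube, and let $a$ be a skew-symmetric matrix with $a_{ij}\ne0$ exactly when $ij$ is an edge. Let $\varphi$ be a linear form on $R_3$ which vanishes on all the elements $\rho_a(0,\beta)$, and set $\varphi_{ijk}=\varphi(X_iX_jX_k)$. These numbers are symmetric in the indices and vanish when two indices agree. Since $\varphi(X_lA_lX_j)=0$, we have
\begin{equation}\label{eq:flow}
\sum_ia_{il}\,\varphi_{ijl}=0\qquad\text{for all }j\ne l .
\end{equation}

We claim that $\varphi$ is supported on independent triples. Let $i,j,k$ be the neighbours of a vertex $l$, and put $y_{ij}=a_{il}a_{jl}\varphi_{ijl}$, and similarly for the other two pairs. The equations \eqref{eq:flow} for $l$ and its three neighbours give
$$
y_{ij}+y_{ik}=y_{ij}+y_{jk}=y_{ik}+y_{jk}=0,
$$
so the three numbers vanish. Hence $\varphi$ vanishes on every triple which spans at least two edges. A triple which spans exactly one edge consists of a vertex $j$ and an edge of $\Gamma_j$. Fix $j$. For a vertex $l$ of $\Gamma_j$, the terms of \eqref{eq:flow} with $i$ adjacent to $j$ vanish by what we have just seen, so the sum runs over the edges $il$ of $\Gamma_j$. By Example \ref{ex:graphs} the graph $\Gamma_j$ has no cycles. Removing its leaves one at a time, we get $\varphi_{ijl}=0$ for all its edges. This proves the claim.

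The prism has no independent triples, which gives (1) for $r=6$. In the cube, an independent triple $\{i,j,k\}$ is the set of neighbours of some vertex $l$, and $A_l^3$ is a non-zero multiple of $X_iX_jX_k$. So $\rho_a$ is surjective. Its kernel has dimension $64-56=8$, which gives (3).

Now let $a$ be any matrix of size $r$, and let $a'$ be obtained by deleting its last row and column. Setting $X_r=0$ we find
\begin{equation}\label{eq:restrict}
\rho_a(w,\beta)\big|_{X_r=0}=\rho_{a'}(w',\beta')+\frac{w_r}{6}A_r^3 ,
\end{equation}
where $(w',\beta')$ consists of the entries not involving the index $r$. Therefore the property in (1) passes from $r$ to $r-1$, and (3) implies (2).

To prove (4), let $a'$ be a matrix of the cube and let $a_{i9}=1$ for $i\le 8$. It suffices to show that every $(w,\beta)\in\ker\rho_a$ with $w_9=0$ is trivial. By \eqref{eq:restrict} and the case of the cube, $(w',\beta')$ is trivial. After subtracting a trivial solution, we may thus assume that $w=0$ and $\beta_{il}=0$ for $i,l\le8$. The equations \eqref{eq:residue} with $k=9$ become
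$$
\beta_{i9}+\beta_{j9}+a_{ij}(\beta_{9j}-\beta_{9i})=0\qquad(1\le i<j\le8).
$$
Every vertex of the cube lies in an independent triple, and the three equations given by such a triple force $\beta_{i9}=0$ on it. As the cube is connected, $\beta_{9l}$ is then independent of $l$. So the solution is trivial.
\end{proof}

Next we recover the quadrics through the curve, in the spirit of Petri's analysis. For distinct indices we set
$$
Q_{ijk}=\frac{x_ix_j}{a_{ij}}+\frac{x_jx_k}{a_{jk}}+\frac{x_kx_i}{a_{ki}},\qquad
q^l_{ijk}=\frac{a_{il}a_{jl}}{a_{ij}}+\frac{a_{jl}a_{kl}}{a_{jk}}+\frac{a_{kl}a_{il}}{a_{ki}},\qquad
n_i=\sum_{\substack{j<k\\ j,k\neq i}}\Bigl(\frac{a_{ij}a_{ik}}{a_{jk}}\Bigr)^2 .
$$
Let $\Omega\subset\wedge^2\CC^r$ be the set of matrices $a$ with the following properties:
\begin{itemize}
\item[(a)] the map $\rho_a$ and its restriction to $w=0$ have their generic ranks;
\item[(b)] the numbers $a_{ij}$ for $i\neq j$, $q^l_{ijk}$ and $n_i$ are all non-zero;
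\item[(c)] $q^l_{ijk}\,q^m_{ijh}\neq q^m_{ijk}\,q^l_{ijh}$ whenever the six indices are distinct.
\end{itemize}
Condition (c) holds for general $a$, because $q^l_{ijk}$ is the only one of the four factors which depends on $a_{kl}$. So $\Omega$ is a dense open set, and it is stable under $G$. By Proposition \ref{prop:dominant} we may assume that $a\in\Omega$ at every point of $\sT$.

The differential $s_is_j/a_{ij}$ has simple poles at $p_i$ and $p_j$, with residues $-1$ and $1$. Hence $Q_{ijk}(s_1,\dots,s_r)$ is holomorphic, and $C$ lies on a unique quadric of the form
\begin{equation}\label{eq:quadrics}
F_{ijk}=Q_{ijk}-z\sum_lc^l_{ijk}\,x_l-e_{ijk}\,z^2 .
\end{equation}
The coefficient $c^l_{ijk}$ is the value at $p_l$ of the function $Q_{ijk}(s_1,\dots,s_r)/(\sigma s_l)$. From \eqref{eq:expansions} we get
\begin{equation}\label{eq:c}
c^l_{ijk}=w_l\,q^l_{ijk}\quad\text{if }l\notin\{i,j,k\},\qquad\quad
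c^i_{ijk}=\frac{\beta_{ji}}{a_{ij}}+\frac{w_i\,a_{ji}a_{ki}}{a_{jk}}+\frac{\beta_{ki}}{a_{ki}},
\end{equation}
and $c^j_{ijk}$, $c^k_{ijk}$ are obtained by cyclic permutation. So only the array $e=(e_{ijk})$ is not yet expressed in terms of $(a,w,\beta)$. The following result measures the freedom left in it.

\begin{proposition}\label{prop:reconstruct}
Let $r\in\{4,5,6,7,9\}$, and set $d_4=3$, $d_5=1$ and $d_r=0$ for $r\ge6$. The map $(a,w,\beta,e)$ is injective on $\sT$. On each fibre of the map $(a,w,\beta)$, the array $e$ varies in an affine space of dimension at most $d_r$.
\end{proposition}

\begin{proof}
The $\binom{r-1}2$ quadrics $F_{1jk}$ with $1<j<k$ are linearly independent, so they generate the ideal of $C$ by Lemma \ref{lem:known}(2). The first claim now follows from \eqref{eq:c} and Proposition \ref{prop:dominant}.

Consider two framed curves $C$ and $C'$ with the same $(a,w,\beta)$, and put $\varepsilon=e'-e$, so that $F'_{ijk}=F_{ijk}-\varepsilon_{ijk}z^2$. No non-zero multiple of $z$ is a quadric through $C$ or $C'$. Hence the $\varepsilon_{ijk}$ satisfy all the linear relations which hold among the $Q_{ijk}$. For $r=4$ the $Q_{ijk}$ span a space of dimension $3$, and we are done.

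Let $r\ge5$. The two curves have the same scheme-theoretic intersection with $z^2=0$, and this has length $4$ at each $p_l$. Work in the chart $x_l=1$ and fix $m\ne l$. Since $a_{ml}\ne0$, the function $u=x_m$ is a local parameter at $p_l$ on both curves. The corresponding parametrizations satisfy
$$
\gamma'(u)=\gamma(u)+u^4\delta+O(u^5)
$$
for some vector $\delta$, and on both of them $z=\zeta u^2+O(u^3)$ with $\zeta\ne0$. If $l\notin\{i,j,k\}$, the differential of $F_{ijk}$ at $p_l$ is $-w_lq^l_{ijk}\,dz$. So the coefficient of $u^4$ in the identity $F'_{ijk}(\gamma'(u))=0$ gives
$$
w_l\,q^l_{ijk}\,dz(\delta)+\varepsilon_{ijk}\,\zeta^2=0 .
$$
In other words, there are constants $\kappa_1,\dots,\kappa_r$ such that
\begin{equation}\label{eq:kappa}
\varepsilon_{ijk}=\kappa_l\,q^l_{ijk}\qquad\text{whenever }l\notin\{i,j,k\}.
\end{equation}
In particular $\kappa_lq^l_{ijk}=\kappa_mq^m_{ijk}$ for any five distinct indices. For $r=5$, condition (b) shows that $\kappa_1$ determines all the $\kappa_l$, so $\varepsilon$ lies in a vector space of dimension at most $1$ which depends only on $a$. For $r\ge6$, condition (c) forces $\kappa_l=\kappa_m=0$ for all $l\neq m$, so $\varepsilon=0$.
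\end{proof}

The kernels of the maps $\rho_a$ form a vector bundle $\sK\to\Omega$. The group $G$ acts on its total space by \eqref{eq:translation}, \eqref{eq:torus} and permutation of the indices. By \eqref{eq:residue} we have an equivariant morphism $(a,w,\beta)\colon\sT\to\sK$. We can now describe $\sT$.

\begin{theorem}\label{thm:structure}
Let $r\in\{4,5,6,7,9\}$. Then $\sT$ is $G$-equivariantly birational to an equivariant affine bundle of rank $d_r$ over a dense open subset of $\sK$. The rank $k_r$ of $\sK$ is given by the following table.
$$
\begin{array}{c|ccccc}
g&5&6&7&8&10\\ \hline
r&4&5&6&7&9\\
\dim\Omega&6&10&15&21&36\\
k_r&12&15&16&15&10\\
d_r&3&1&0&0&0\\ \hline
\dim\sT&21&26&31&36&46
\end{array}
$$
\end{theorem}

\begin{proof}
Let $k_r$ be the number in the table. The source of $\rho_a$ has dimension $r^2$ and the target has dimension $\binom r3$, so Lemma \ref{lem:rank} says that $\operatorname{rk}\sK\le k_r$. By Proposition \ref{prop:reconstruct}, every component $\sT_0$ of $\sT$ satisfies
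$$
5r+1=\dim\sT_0\le\dim\sK+d_r\le\binom r2+k_r+d_r=5r+1 .
$$
Thus equality holds throughout. It follows that $\operatorname{rk}\sK=k_r$ and that $\sT_0$ dominates the irreducible variety $\sK$. Moreover, over a general point of $\sK$, the values of $e$ on $\sT_0$ are dense in an affine space of dimension $d_r$, which contains the values of $e$ on the whole fibre of $\sT$. These affine spaces form an affine bundle over a $G$-stable dense open subset of $\sK$. The map $(a,w,\beta,e)$ to this bundle is injective, and it is dominant on every component. So $\sT$ is irreducible and the map is birational.

It remains to check that $G$ acts on $e$ by affine maps. The torus multiplies $e$ by $\tau_0^{-2}$, and $\Sg_r$ permutes the indices. The element $\mu\in\CC^r$ acts on \eqref{eq:quadrics} by the substitution $x_i\mapsto x_i-\mu_iz$, which adds to $e$ a function of $\mu$ and $(a,w,\beta)$.
\end{proof}

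The quotient of $\sK$ by the translations \eqref{eq:translation} is the quotient bundle $\overline\sK$ of $\sK$ by the trivial solutions. It is an $H$-equivariant vector bundle on $\Omega$, of rank $k_r-r$. We come to the main result.

\begin{theorem}\label{thm:rational}
The moduli space $\sS_g^-$ is rational for $g=5,6,7,8$.
\end{theorem}

\begin{proof}
Assume first that $r$ is even, that is, $r=4$ or $r=6$. The torus multiplies $n_i$ by $\tau_i^4$. Hence the vector $v$ with entries $v_i=n_iw_i$ is transformed by
$$
v_i\mapsto\tau_0^{-1}\tau_i\,v_i ,
$$
and its entries are permuted by $\Sg_r$. Let $B=\Omega\times(\CC^*)^r$ be the space of pairs $(a,v)$. The group $H$ acts transitively on the second factor. The stabilizer of $(1,\dots,1)$ is $\CC^*\times\Sg_r$, where $\tau\in\CC^*$ stands for $\tau_0=\dots=\tau_r=\tau$ and multiplies $a$ by $\tau^2$. By Lemma \ref{lem:sym}(1), the group $H/\{\pm1\}$ acts generically freely on $B$, and
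\begin{equation}\label{eq:B}
B/H\sim\PP(\wedge^2\CC^r)/\Sg_r\quad\text{is rational.}
\end{equation}

By Lemma \ref{lem:rank}(1), the linear map $w\colon\ker\rho_a\to\CC^r$ is surjective for every $a\in\Omega$. So the open subset of $\overline\sK$ where all the $w_i$ are non-zero is an equivariant affine bundle over $B$. By Lemma \ref{lem:noname}, the quotient $\sK/G\sim\overline\sK/H$ is rational. Since the translations act freely on $\sK$, the group $G/\{\pm1\}$ acts generically freely on $\sK$. Theorem \ref{thm:structure} and Lemma \ref{lem:noname} give $\sS_g^-\sim\sK/G\times\Aff^{d_r}$, which is rational.

Assume now that $r$ is odd. For later use we allow $r=5,7,9$. The kernel of a general $a\in\wedge^2\CC^r$ is a line, spanned by the vector of its signed principal Pfaffians of order $r-1$, and these are all non-zero. The torus acts on this line by the diagonal matrix with entries $\tau_i^{-1}$. So we can move the kernel to the line spanned by $(1,\dots,1)$, which means moving $a$ into $W$. The stabilizer of that line in $M$ is $\CC^*\times\Sg_r$, where again $\tau\in\CC^*$ multiplies $a$ by $\tau^2$. By Lemma \ref{lem:sym}(2), the group $M/\{\pm1\}$ acts generically freely on $\Omega$, and
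$$
\Omega/M\sim\PP(W)/\Sg_r .
$$

The translations and the factor $\tau_0$ generate a normal subgroup of $G$ with quotient $M$. By \eqref{eq:translation} and \eqref{eq:torus}, this subgroup acts freely on the complement of the trivial solutions in $\sK$, with quotient $\PP(\overline\sK)$. Hence $G/\{\pm1\}$ acts generically freely on $\sK$, and $\sK/G\sim\PP(\overline\sK)/M$.

The element $-1\in M$ acts as $-1$ on the fibres of $\overline\sK$. Since $r$ is odd, it acts trivially on the twist of $\overline\sK$ by the character $\tau_1\cdots\tau_r$ of $M$. This twist is an equivariant bundle for $M/\{\pm1\}$, with the same projectivization as $\overline\sK$. Lemma \ref{lem:noname} and Theorem \ref{thm:structure} now give
\begin{equation}\label{eq:odd}
\sS_g^-\ \sim\ \PP(W)/\Sg_r\times\PP^{k_r-r-1}\times\Aff^{d_r}.
\end{equation}
In particular
$$
\sS_6^-\sim\PP(W)/\Sg_5\times\PP^{10},\qquad\sS_8^-\sim\PP(W)/\Sg_7\times\PP^7 .
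$$
In both cases the second factor has dimension at least $r-2$, so both spaces are rational by Lemma \ref{lem:sym}(2).
\end{proof}

In genus $10$ the matrix of residues alone determines the spin curve.

\begin{theorem}\label{thm:ten}
Let $V$ be the standard representation of $\Sg_9$. Then
$$
\sS_{10}^-\ \sim\ \PP(\wedge^2V)/\Sg_9=\PP^{27}/\Sg_9 .
$$
The birational map sends $(C,\eta)$ to the class of the matrix $\bigl(\Res_{p_j}(s_is_j)\bigr)$, computed in a frame for which its rows have sum zero. Moreover, $\sS_{10}^-\times\PP^7$ is rational. In particular $\sS_{10}^-$ is stably rational and unirational.
\end{theorem}

\begin{proof}
For $r=9$ we have $k_r-r-1=0$ and $d_r=0$, so the first two statements are \eqref{eq:odd} and its construction. The third one follows from Lemma \ref{lem:sym}(2).
\end{proof}

\begin{remark}
Lemma \ref{lem:rank}(3) explains why genus $9$ is missing. For $r=8$ and general $a$, every solution of \eqref{eq:residue} has $w=0$, while a curve gives a solution with all $w_l\ne0$. So the matrices of spin curves of genus $9$ lie in a proper subvariety of $\wedge^2\CC^8$. This agrees with the fact that the Wahl map of a general curve of genus $9$ is not injective \cite{CM}.
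\end{remark}

For completeness we add the case of genus $4$, where the ideal of the curve has a cubic generator.

\begin{proposition}\label{prop:four}
The moduli space $\sS_4^-$ is rational.
\end{proposition}

\begin{proof}
Here $r=3$ and the form $Q_{123}$ is non-degenerate. So each orbit of the translations on $\sT$ contains exactly one frame for which the quadric \eqref{eq:quadrics} is $F=Q_{123}-ez^2$. These frames form an $H$-stable subvariety $\sT'$ of pure dimension $13$, and $\sT'/H\sim\sS_4^-$.

The form $x_1x_2x_3$ vanishes on the divisor $2p_1+2p_2+2p_3$ cut out by $z$. By projective normality, $C$ lies on a cubic $x_1x_2x_3-zP$, where the quadric $P$ is unique modulo $F$. This cubic is not a multiple of $F$, so the two equations define $C$. The triples $(a,e,P\bmod F)$ form an $H$-equivariant vector bundle $E$ of rank $9$ over $\Omega\times\CC$, and $\dim E=13$. By Proposition \ref{prop:dominant} the map $\sT'\to E$ is injective, hence birational.

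By \eqref{eq:expansions}, the coefficient of $x_l^2$ in $P$ is $w_l\,a_{jl}a_{kl}$, where $\{j,k,l\}=\{1,2,3\}$. So the $v_l=n_lw_l$ are independent linear forms on the fibres of $E$, and
$$
(a,e,P\bmod F)\ \longmapsto\ (a,e,v)\ \longmapsto\ (a,v)
$$
exhibits an open subset of $E$ as a tower of equivariant affine bundles over $B=\Omega\times(\CC^*)^3$. The proof of \eqref{eq:B}, including generic freeness, is valid for $r=3$, and we conclude by Lemma \ref{lem:noname}.
\end{proof}

\end{document}
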